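\documentclass[12pt]{article}

\usepackage{amsfonts,amsmath}
\usepackage{latexsym}

\title{A short proof of the stability of the Pr\'ekopa-Leindler inequality for log-concave functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\proof}{\noindent{\it Proof: }}
\newcommand{\proofbox}{\mbox{ $\Box$}\medskip}
\newcommand{\R}{\mathbb{R}}

\newtheorem{lemma}{LEMMA}[section]
\newtheorem{theo}[lemma]{THEOREM}
\newtheorem{coro}[lemma]{COROLLARY}

\begin{document}

\maketitle

\begin{abstract}
The stability theorem of B\"or\"oczky and De for the Pr\'ekopa-Leindler inequality on $\R^n$
is given a short proof that relies on no earlier stability result.
The proof yields the optimal exponent $\frac12$ and a constant of order $n^2$.
\end{abstract}

\noindent MSC Subject Index: 26D15, 52A40

\section{Introduction}

We use $o$ for the origin of $\R^n$, $|x|$ for the Euclidean norm of a vector, and $\|A\|$ and
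$\|A\|_{\rm HS}$ for the operator and Hilbert-Schmidt norms of a matrix. We set $t_+=\max\{t,0\}$.
Integrals are over $\R^n$ unless a domain is indicated, and ``positive integral'' always means
finite and positive.

Let $K,C\subset\R^n$ be convex bodies of volume one, and let $0<\tau\leq\lambda\leq 1-\tau$.
By the Brunn-Minkowski inequality, $(1-\lambda)K+\lambda C$ has volume at least one.
Figalli, Maggi, Pratelli \cite{FMP09,FMP10} showed that if this volume is at most $1+\varepsilon$,
then $K$ differs from a translate of $C$ by a set of volume at most $c_n\sqrt{\varepsilon/\tau}$.
This note concerns the same question for the functional form of the inequality, found by
Pr\'ekopa \cite{Pre71,Pre73} and Leindler \cite{Lei72}.

\begin{theo}[Pr\'ekopa-Leindler]
Let $\lambda\in(0,1)$, and let the measurable $f,g,h:\,\R^n\to[0,\infty)$ satisfy
\begin{equation}
\label{cond}
h((1-\lambda)x+\lambda y)\geq f(x)^{1-\lambda}g(y)^\lambda\mbox{ \ for all $x,y\in\R^n$}.
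\end{equation}
Then $\int h\geq \left(\int f\right)^{1-\lambda}\left(\int g\right)^\lambda$.
\end{theo}

Dubuc \cite{Dub77} proved that equality forces $f$, $g$ and $h$ to be multiples of translates of
one log-concave function, up to null sets. For log-concave $h$, stability estimates were obtained
by Ball, B\"or\"oczky \cite{BB10,BB11} on the line and for even functions, and by
B\"or\"oczky, De \cite{BoD21} in general. We prove the main theorem of \cite{BoD21} in the
following stronger form.

\begin{theo}
\label{main}
There is an absolute constant $c>1$ with the following property. Let $\tau\in(0,\frac12]$,
$\lambda\in[\tau,1-\tau]$ and $\varepsilon\in(0,1]$. Let $f,g,h:\,\R^n\to[0,\infty)$ have positive
integral and satisfy \eqref{cond}, let $h$ be log-concave, and assume that
$$
\int h\leq(1+\varepsilon)\left(\int f\right)^{1-\lambda}\left(\int g\right)^\lambda.
$$
Then, with $a=\int g/\int f$, some $w\in\R^n$ satisfies
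\begin{eqnarray*}
\int|f(x)-a^{-\lambda}h(x-\lambda w)|\,dx&\leq& cn^2\sqrt{\frac{\varepsilon}{\tau}}\cdot\int f,\\
\int|g(x)-a^{1-\lambda}h(x+(1-\lambda)w)|\,dx&\leq& cn^2\sqrt{\frac{\varepsilon}{\tau}}\cdot\int g.
\end{eqnarray*}
\end{theo}
\noindent{\bf Remark } Theorem~1.4 of \cite{BoD21} is this statement with
$c^nn^n(\varepsilon/\tau)^{1/19}$ in place of $cn^2\sqrt{\varepsilon/\tau}$. Our factor is at most
theirs if $\varepsilon\leq\tau$. If $\varepsilon>\tau$, then both statements hold trivially with
$c\geq3$, because the left hand sides never exceed $3\int f$ and $3\int g$.
\medskip

The order $\sqrt{\varepsilon/\tau}$ is optimal, and it has been reached before.
Figalli, Ramos \cite{FiR} obtained it for $n=1$ and for radial functions. After the first estimate
for arbitrary measurable functions by B\"or\"oczky, Figalli, Ramos \cite{BFR24}, the paper
Figalli, van Hintum, Tiba \cite{FHT} established the exponent $\frac12$ in full generality, and
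the bound $n^{O(n)}\sqrt{\varepsilon/\tau}$ when $f$ or $g$ is log-concave.
The simplest earlier proof known to us is due to Machado, Ramos \cite{MaR}, and gives
$e^{O(n)}\sqrt{\varepsilon/\tau}$. They match the level sets of $f$ and $g$ by a one-dimensional
transport, prove $L_1$ and Wasserstein estimates for the distributions of the heights, apply the
theorem of Figalli, Maggi, Pratelli to countably many overlapping pieces of epigraphs in $\R^{n+1}$,
and then reconcile the resulting translations.

The proofs in \cite{BoD21,BFR24,FHT,MaR} all build on a stability version of the Brunn-Minkowski
inequality. The proof below does not. It also needs no level sets, no one-dimensional case, no
log-concave hulls and no reduction to $\lambda=\frac12$, and only one translation ever appears.
We are not aware of an earlier bound in Theorem~\ref{main} that is polynomial in $n$.

The other two main results of \cite{BoD21}, Corollary~1.5 and Theorem~1.6 there, improve in the
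same way. We state them for probability densities, which is only a normalization.

\begin{coro}
\label{cortwo}
Let $f,g$ be log-concave probability densities on $\R^n$, let $\tau\in(0,\frac12]$ and
$\lambda\in[\tau,1-\tau]$. Then, for an absolute constant $\gamma>0$,
$$
\int\sup_{z=(1-\lambda)x+\lambda y}f(x)^{1-\lambda}g(y)^\lambda\,dz\geq
1+\frac{\gamma\tau}{n^4}\left(\inf_{w\in\R^n}\int|f(x+w)-g(x)|\,dx\right)^2.
$$
\end{coro}

\begin{coro}
\label{cormany}
Let $f_1,\ldots,f_k$, $k\geq 2$, be log-concave probability densities on $\R^n$, let
$\lambda_1,\ldots,\lambda_k\geq\tau>0$ have sum one, and let
$h(z)=\sup_{z=\sum\lambda_ix_i}\prod f_i(x_i)^{\lambda_i}$. If $\int h\leq1+\varepsilon$ with
$\varepsilon\in(0,1]$, then there are $w_1,\ldots,w_k\in\R^n$ with $\sum\lambda_iw_i=o$ and
$$
\int|f_i(x)-h(x+w_i)|\,dx\leq(2k+1)\,cn^2\sqrt{\frac{\varepsilon}{\tau}}
\mbox{ \ for $i=1,\ldots,k$}.
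$$
\end{coro}

Section~\ref{secidea} explains the idea and its sources. The proof of Theorem~\ref{main} occupies
Sections~\ref{seclogconcave} to \ref{secproof}, and the corollaries are deduced in
Section~\ref{seccor}. Section~\ref{secPoincare}, which is not needed for these results, shows how
to avoid the Poincar\'e inequality and how to lower the factor $n^2$.

\section{Ideas behind the proof of Theorem~\ref{main}}
\label{secidea}

We start from the transport proof of the Pr\'ekopa-Leindler inequality (see McCann \cite{McC97}
and Barthe \cite{Bar98}), and follow the plan that Figalli, Maggi, Pratelli \cite{FMP09} devised for
convex bodies. Near equality in the AM-GM inequality makes the derivative of the displacement small
on average. A Poincar\'e inequality then shows that the displacement is nearly constant, and a trace
inequality turns this into an $L_1$ estimate. Figalli, Ramos \cite{FiR} carried out this plan for
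functions on the line and for radial functions. See also Eldan, Klartag \cite{ElK14} for the use of
the Brenier map in stability estimates for log-concave functions.

Two observations make the plan work in $\R^n$ with little effort. First, we regard the displacement
$u=x-y$ as a function of the intermediate point $z=(1-\lambda)x+\lambda y$ rather than of $x$.
This is the classical parametrization of a monotone map due to Minty \cite{Min62}. It makes $u$ a
Lipschitz map on all of $\R^n$, so no regularity questions arise. Moreover, all estimates carry the
weight $h$, which is the function known to be log-concave.

Second, the trace inequality is replaced by one change of variables. By log-concavity, moving $z$ a
short distance in any direction cannot lower $h$ much more than moving it radially to
$(1+\delta(z))z$. The cost of the radial move is read off from its Jacobian.

Besides textbook convex analysis, we quote four results: the estimates \eqref{ball} and
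\eqref{Poincare} for isotropic log-concave densities, the existence of the Brenier map, and the area
formula. The latter (Evans, Gariepy \cite{EvG92}, Section~3.3) says that if $F:\,\R^n\to\R^n$ is
locally Lipschitz and $\psi\geq0$ is Borel, then
\begin{equation}
\label{area}
\int\psi(z)\,|\det DF(z)|\,dz=\int\sum_{z\in F^{-1}(x)}\psi(z)\,dx.
\end{equation}

\section{Some properties of log-concave functions}
\label{seclogconcave}

In this section, $h$ is an upper semicontinuous log-concave function with positive integral that is
{\it isotropic}; that is, the probability density $h/\int h$ has mean $o$ and identity covariance
matrix. In particular, $\int h|z|^2=n\int h$.

Theorem~5.14 in Lov\'asz, Vempala \cite{LoV07} states that $h(q)\geq2^{-9n|q|}h(o)$ for
$|q|\leq\frac19$, and that $\sup h\leq2^{2n+4}h(o)$. As $2^{3n+4}\leq e^{5n}$, we have
\begin{equation}
\label{ball}
h(q)\geq e^{-5n}\sup h\mbox{ \ if $|q|\leq\frac19$}.
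\end{equation}

The Poincar\'e inequality of Kannan, Lov\'asz, Simonovits \cite{KLS95} and Bobkov \cite{Bob99}
states that for an absolute constant $c_0$, any Lipschitz $\phi:\,\R^n\to\R$ with $\int h\phi=0$
satisfies
\begin{equation}
\label{Poincare}
\int h|\phi|\leq c_0\sqrt{n}\int h|\nabla\phi|.
\end{equation}
Given a Lipschitz $u:\,\R^n\to\R^n$, let $w=\int hu/\int h$. We apply \eqref{Poincare} to
$\phi=\langle u-w,G\rangle$ and average over a standard Gaussian vector $G$. Since
$\mathbb{E}|\langle x,G\rangle|\geq|x|/2$ and $\mathbb{E}|AG|\leq\|A\|_{\rm HS}$, this gives
\begin{equation}
\label{vector}
\int h|u-w|\leq2c_0\sqrt{n}\int h\|Du\|_{\rm HS}\leq2c_0n\int h\|Du\|.
\end{equation}

The next lemma is our substitute for a trace inequality.

\begin{lemma}
\label{dilation}
Let $\delta:\,\R^n\to[0,\frac1{6n}]$ be Lipschitz, and let $p:\,\R^n\to\R^n$ be continuous with
$|p(z)|\leq\delta(z)/18$ whenever $\delta(z)<\frac1{6n}$. Then
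$$
\int\big(h(z)-h(z+p(z))\big)_+\,dz\leq\int h\cdot\big(18n\delta+3|z|\,|\nabla\delta|\big).
$$
\end{lemma}
\proof Let $F(z)=(1+\delta(z))z$ and $\ell(z)=e^{-5n\delta(z)}h(F(z))$. We claim that
\begin{equation}
\label{minorant}
h(z+b)\geq\ell(z)\mbox{ \ if $|b|\leq\delta(z)/18$}.
\end{equation}
This is clear if $\delta=\delta(z)$ is zero. Otherwise,
$$
z+b=\frac1{1+\delta}\,F(z)+\frac{\delta}{1+\delta}\,q
\mbox{ \ where \ }q=\frac{1+\delta}{\delta}\,b\mbox{ \ and \ }|q|\leq\frac19.
$$
Here $h(q)\geq e^{-5n}h(F(z))$ by \eqref{ball}, so log-concavity gives \eqref{minorant}.
The case $b=o$ shows that $\ell\leq h$. Using \eqref{minorant} where $6n\delta<1$, and the trivial
bound $h$ where $6n\delta=1$, we get
\begin{equation}
\label{pointwise}
\big(h(z)-h(z+p(z))\big)_+\leq h(z)-\ell(z)+6n\delta(z)h(z).
\end{equation}

The map $F$ is locally Lipschitz, and it is onto by the intermediate value theorem on each ray
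from $o$. Almost everywhere,
$$
|\det DF|=(1+\delta)^{n-1}\,\big|1+\delta+\langle z,\nabla\delta\rangle\big|
\leq e^{n\delta}\big(1+|z|\,|\nabla\delta|\big).
$$
Therefore \eqref{area}, the bounds $e^{6n\delta}\leq1+12n\delta\leq3$, and $\ell\leq h$ yield
\begin{eqnarray*}
\int h&\leq&\int h(F)\,|\det DF|\ \leq\ \int\ell\,e^{6n\delta}\big(1+|z|\,|\nabla\delta|\big)\\
&\leq&\int\ell+\int h\cdot\big(12n\delta+3|z|\,|\nabla\delta|\big).
\end{eqnarray*}
Together with \eqref{pointwise}, this proves the lemma.
\proofbox

\section{The transport seen from the intermediate point}
\label{sectransport}

In this section, $f$ and $g$ are Borel probability densities on $\R^n$, and
$0<\tau\leq\lambda\leq1-\tau$. By the theorem of Brenier \cite{Bre91}, in the form due to
McCann \cite{McC95} that needs no moment condition, there is a lower semicontinuous convex
$\varphi:\,\R^n\to(-\infty,\infty]$ with the following property. If the random vector $X$ has
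density $f$, then $Y=\nabla\varphi(X)$ is almost surely defined and has density $g$.

\begin{lemma}
\label{transport}
There exist Lipschitz maps $S,T:\,\R^n\to\R^n$ and a probability density $m$ such that
\begin{description}
\item{(i)} $(1-\lambda)S(z)+\lambda T(z)=z$ for all $z$;
\item{(ii)} $DS$ and $DT$ are symmetric and positive semidefinite a.e.;
\item{(iii)} $S$ pushes $m$ forward to $f$, $T$ pushes $m$ forward to $g$, and
$$
m=f(S)\det DS=g(T)\det DT\mbox{ \ a.e.}
$$
\end{description}
\end{lemma}
\proof Let $\Gamma=\{(x,y):\,y\in\partial\varphi(x)\}$. The function
$\Phi(x)=\frac{1-\lambda}2|x|^2+\lambda\varphi(x)$ is strongly convex, so its Legendre transform
$\Phi^*$ is finite and differentiable on $\R^n$. For any $z$, the point $S(z)=\nabla\Phi^*(z)$ is the
unique $x$ with $z\in\partial\Phi(x)=(1-\lambda)x+\lambda\,\partial\varphi(x)$.
We define $T$ by (i). Then $z\mapsto(S(z),T(z))$ is a bijection of $\R^n$ onto $\Gamma$, with inverse
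$(x,y)\mapsto(1-\lambda)x+\lambda y$.

As $\partial\varphi$ is monotone, $\langle S(z)-S(z'),T(z)-T(z')\rangle\geq0$. Hence (i) gives
\begin{eqnarray*}
\langle S(z)-S(z'),z-z'\rangle&\geq&(1-\lambda)|S(z)-S(z')|^2,\\
\langle T(z)-T(z'),z-z'\rangle&\geq&\lambda|T(z)-T(z')|^2.
\end{eqnarray*}
Thus $S$ and $T$ are Lipschitz and monotone. Both are gradients, and (ii) follows.

A convex function has at most one subgradient at almost every point. Applied to $\varphi$ and
$\varphi^*$, this shows that $S^{-1}(x)$ and $T^{-1}(x)$ have at most one element for a.e.\ $x$.
Let $Z=(1-\lambda)X+\lambda Y$. Since $(X,Y)\in\Gamma$, we have $S^{-1}(X)=T^{-1}(Y)=\{Z\}$ almost
surely. For a Borel set $A$, \eqref{area} now gives
$$
\int_Af(S)\det DS=\int f(x)\,\#\big(A\cap S^{-1}(x)\big)\,dx=\mathbb{P}(Z\in A),
$$
and the same holds with $g$ and $T$. So $Z$ has a density $m$, and it satisfies (iii).
\proofbox

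\begin{lemma}
\label{deficit}
Let $h$ satisfy \eqref{cond} and $\int h\leq1+\varepsilon$, and let $s=\|DS-DT\|$. Then
\begin{equation}
\label{Jacobian}
m\leq h,\qquad\det DS\geq1-ns,\qquad\det DT\geq1-ns\qquad\mbox{a.e.},
\end{equation}
and every measurable $t:\,\R^n\to[0,1]$ satisfies
\begin{equation}
\label{weighted}
\int h\,t\,s\leq\int h\,t^2+\frac{2\varepsilon}{\tau}.
\end{equation}
\end{lemma}
\proof By (i) and (ii), at a.e.\ point $DS$ and $DT$ have a common orthonormal eigenbasis, with
eigenvalues $a_i,b_i\geq0$ such that $(1-\lambda)a_i+\lambda b_i=1$. So $s=\max_i|a_i-b_i|$, and $1$
lies between $a_i$ and $b_i$. In particular $a_i,b_i\geq(1-s)_+$, and Bernoulli's inequality gives
the bounds on the determinants.

Let $d_i=|\sqrt{a_i}-\sqrt{b_i}|$ and $d=\max_id_i$. The weighted AM-GM inequality gives
$$
a_i^{1-\lambda}b_i^\lambda\leq(1-\lambda-\tau)a_i+(\lambda-\tau)b_i+2\tau\sqrt{a_ib_i}=1-\tau d_i^2
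$$
(this refinement of Young's inequality is in Kittaneh, Manasrah \cite{KiM10}).
By (iii), (i) and \eqref{cond},
\begin{equation}
\label{mh}
m=f(S)^{1-\lambda}g(T)^\lambda\prod_{i=1}^na_i^{1-\lambda}b_i^\lambda
\leq h\prod_{i=1}^n(1-\tau d_i^2)\leq h\,(1-\tau d^2).
\end{equation}
Thus $m\leq h$, and integration gives $\int hd^2\leq\varepsilon/\tau$. Finally,
$\min\{a_i,b_i\}\leq1$ implies $|a_i-b_i|\leq d_i(2+d_i)$. Hence $ts\leq2td+d^2\leq t^2+2d^2$,
and \eqref{weighted} follows.
\proofbox

\section{Proof of Theorem~\ref{main}}
\label{secproof}

Let $\eta=\sqrt{\varepsilon/\tau}$. By the Remark after Theorem~\ref{main}, we may assume that
$\eta\leq1$. After multiplying $f$, $g$ and $h$ by constants, we may assume that $\int f=\int g=1$,
and so $a=1$ and $\int h\leq1+\varepsilon\leq2$. Decreasing $f$ and $g$ and increasing $h$ on null
sets, we make $f$ and $g$ Borel and $h$ upper semicontinuous. The hypotheses and the conclusion are
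unaffected if each of the three functions $\psi$ is replaced by $|\det A|\,\psi(Az+b)$ for one
invertible affine map $Az+b$. So we may also assume that $h$ is isotropic, and hence
$\int h|z|^2\leq2n$ and $\int h|z|\leq2\sqrt{n}$.

We take $S$, $T$, $m$ and $s$ from Section~\ref{sectransport}, and put $u=S-T$. Then
$$
S(z)=z+\lambda u(z),\qquad T(z)=z-(1-\lambda)u(z),\qquad\|Du\|=s.
$$
Let $U=\{z:\,|z|\leq1/\eta\}$. Applying \eqref{weighted} with $t=\eta$ and with
$t=\eta|z|\mathbf{1}_U$ gives
\begin{equation}
\label{twobounds}
\int hs\leq4\eta\mbox{ \ and \ }\int_Uh|z|s\leq4n\eta.
\end{equation}

For the moment, let $w\in\R^n$ be arbitrary, and set
$$
v=u-w,\qquad I(w)=\int h\min\{|v|,1\},\qquad
\delta(z)=\min\left\{18|v(z)|+\frac{\eta|z|}{n},\ \frac1{6n}\right\}.
$$
The function $\delta$ is constant outside $U$. It satisfies $|\nabla\delta|\leq18s+\eta$ a.e., and
$\delta\leq18\min\{|v|,1\}+\eta|z|/n$. Lemma~\ref{dilation} applies to $p=\theta v$ for any
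$\theta\in[-1,1]$, and with \eqref{twobounds} it gives
\begin{equation}
\label{shift}
\int\big(h(z)-h(z+\theta v(z))\big)_+\,dz\leq324\,nI(w)+258\,n\eta.
\end{equation}

Next we use Lemma~\ref{transport} (iii) to substitute $x=S(z)$, noting that
$S(z)-\lambda w=z+\lambda v(z)$:
$$
\int\big(f(x)-h(x-\lambda w)\big)_+\,dx=\int\big(m(z)-h(z+\lambda v(z))\det DS(z)\big)_+\,dz.
$$
By \eqref{Jacobian}, we have $m\leq h$ and
$h(z+\lambda v)\det DS\geq\min\{h(z),h(z+\lambda v)\}-ns\,h(z)$. So the last integrand is at most
$(h(z)-h(z+\lambda v))_++ns\,h(z)$. From \eqref{twobounds}, \eqref{shift} and
$\int h-1\leq\varepsilon\leq\eta$, we conclude that
\begin{eqnarray}
\nonumber
\int|f(x)-h(x-\lambda w)|\,dx&=&2\int\big(f(x)-h(x-\lambda w)\big)_+\,dx+\int h-1\\
\label{final}
&\leq&648\,n\,\big(I(w)+\eta\big).
\end{eqnarray}
Since $T(z)+(1-\lambda)w=z-(1-\lambda)v(z)$, the same argument with $T$ in place of $S$ gives the
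same bound for $\int|g(x)-h(x+(1-\lambda)w)|\,dx$.

Finally, we choose $w=\int hu/\int h$. Then \eqref{vector} and \eqref{twobounds} yield
$I(w)\leq8c_0n\eta$, and Theorem~\ref{main} follows from \eqref{final}.
\proofbox

\section{Proof of Corollary~\ref{cortwo} and Corollary~\ref{cormany}}
\label{seccor}

The suprema in both statements are log-concave in $z$, because an infimal convolution of convex
functions is convex.
\medskip

\noindent{\bf Proof of Corollary~\ref{cortwo}: } Let $1+\varepsilon$ be the left hand side and let
$L$ be the infimum on the right. If $0<\varepsilon\leq1$, then Theorem~\ref{main} and the triangle
inequality give $L\leq2cn^2\sqrt{\varepsilon/\tau}$. This extends to $\varepsilon=0$ by taking a
limit, and to $\varepsilon>1$ because $L\leq2$. So $\gamma=1/(4c^2)$ works.
\proofbox

\noindent{\bf Proof of Corollary~\ref{cormany}: } For each $i$, let $g_i$ be formed like $h$, but from
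the $f_j$ with $j\neq i$ and the weights $\lambda_j/(1-\lambda_i)$. Then $f_i$, $g_i$ and $h$ satisfy
\eqref{cond} with $\lambda=1-\lambda_i\in[\tau,1-\tau]$, and the Pr\'ekopa-Leindler inequality gives
$1\leq\int g_i<\infty$. So Theorem~\ref{main} applies to $f_i$, $g_i/\int g_i$ and $h$. It provides
$y_i\in\R^n$ with
$$
\int|f_i(z-y_i)-h(z)|\,dz\leq\beta,\mbox{ \ where \ }\beta=cn^2\sqrt{\varepsilon/\tau}.
$$
Let $y=\sum\lambda_iy_i$. The definition of $h$ gives $h(z-y)\geq\min_if_i(z-y_i)$, and hence
$$
\int|h(z)-h(z-y)|\,dz=2\int\big(h(z)-h(z-y)\big)_+\,dz\leq2k\beta.
$$
By the triangle inequality, the vectors $w_i=y_i-y$ have the required properties.
\proofbox

\section{The role of the Poincar\'e inequality}
\label{secPoincare}

The inequality \eqref{Poincare} was used only to find a $w$ for which $I(w)$ is small. We keep the
notation of Sections~\ref{sectransport} and \ref{secproof}. In both remarks we may assume that
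$\eta\leq1/(2\sqrt{n})$, since otherwise the trivial bound $3$ suffices.
\medskip

\noindent{\bf Doing without it. } A direct computation gives Theorem~\ref{main} with $e^{O(n)}$ in
place of $cn^2$, which is still enough for the theorem of \cite{BoD21}. Let $y,z\in U$,
$t\in[0,\frac12]$ and $x=(1-t)y+tz\in U$. Log-concavity and \eqref{ball} give
$$
h(y)h(z)\leq h(x)\,h(y)^th(z)^{1-t}\leq h(x)\sqrt{h(z)\sup h}\leq e^{3n}h(x)h(z/2).
$$
We integrate $Du$ along the segment $[y,z]$, use the symmetry between $y$ and $z$ to restrict to
$t\leq\frac12$, and substitute $x$ for $y$. With \eqref{twobounds}, this yields
\begin{eqnarray*}
\lefteqn{\int_U\int_U|u(z)-u(y)|\,h(y)h(z)\,dy\,dz}\\
&\leq&2^{n+1}e^{3n}\int\int_U(|z|+|x|)\,s(x)h(x)h(z/2)\,dx\,dz\ \leq\ e^{O(n)}\eta.
\end{eqnarray*}
As $\int_{\R^n\setminus U}h\leq2n\eta^2\leq\frac12$, some $w=u(y)$ with $y\in U$ satisfies
$I(w)\leq e^{O(n)}\eta$.
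\medskip

\noindent{\bf A better constant. } If \eqref{Poincare} holds with some $\psi_n\geq1$ in place of
$c_0\sqrt{n}$, then Theorem~\ref{main} holds with $O(n\psi_n)$ in place of $cn^2$. Indeed, let
$\sigma^2=\sum_id_i^2\leq n/\tau$. By \eqref{mh}, we have $m(1+\tau\sigma^2)\leq h$, so
$\int m\sigma^2\leq\eta^2$ and
$$
\int h\sigma\leq\int m\sigma+\sqrt{n/\tau}\int(h-m)\leq\eta+\sqrt{n}\,\eta^2.
$$
Since $\|Du\|_{\rm HS}\leq2\sigma+\sqrt{n}\,d^2$, we get $\int h\|Du\|_{\rm HS}\leq5\eta$. The first
inequality in \eqref{vector} then gives $I(w)\leq10\psi_n\eta$. The Kannan-Lov\'asz-Simonovits
conjecture asserts that $\psi_n$ can be taken bounded, and a proof of it is presented in the recent
preprint Bizeul, Klartag, Lehec \cite{BKL}. With that result, the constant in Theorem~\ref{main}
is $O(n)$.

\end{document}
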